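\documentclass{amsart}
\usepackage{amssymb, amsmath}
\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\e}{{\epsilon}}

\begin{document}
\title{Strongly $s$-regular quadratic forms of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Oh proved that the strongly $s$-regular quadratic forms of a given rank $k$ with a given least nonzero represented square $m^2$ lie in finitely many isometry classes. We show that the rank need not be fixed. It is less than $35\rad(m)$, and for $k\ge3$ the discriminant is at most an absolute constant times $m^{2k-2}$, where the exponent is best possible. We also prove that the largest rank of a strongly $s$-regular form representing $1$ is exactly $16$.
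\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_k)=\sum_{i\le j}a_{ij}x_ix_j
$$
be a positive definite quadratic form whose coefficients are relatively prime integers. We write $df$ for the determinant of its Hessian matrix, and $r(n,f)$ for the number of $x\in\z^k$ with $f(x)=n$.

Hurwitz observed that for the sum of three squares, $r(n^2,f)/6$ is an explicit multiplicative function of $n$ (see \cite{ol} for a proof). Cooper and Lam \cite{cl} found formulas of the same shape for other diagonal ternary forms, and conjectured many more. Their conjecture was settled by Kim and Oh \cite{ko1}.

These formulas say that $r(n^2,f)$ varies with $n$ as the genus average $r(n^2,\gen(f))$ does. For a prime $p\nmid 2df$, put
$$
h_p(\mu)=p^{\mu(k-2)}\,\frac{\alpha_p(p^{2\mu},f)}{\alpha_p(1,f)},
$$
where $\alpha_p$ is the local density. Following \cite{ko2} and \cite[Section 2]{ko3}, we call $f$ {\it strongly $s$-regular} if it represents a nonzero square and
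$$
r(n_1^2n_2^2,f)=r(n_1^2,f)\prod_{p\mid n_2}h_p(\ord_p(n_2))
$$
whenever all prime factors of $n_1$ divide $2df$ and $n_2$ is prime to $2df$. The least positive integer whose square is represented by $f$ is denoted by $m_s(f)$.

For fixed $k$ and $m$, only finitely many isometry classes of strongly $s$-regular forms of rank $k$ have $m_s(f)=m$. This was shown by Kim and Oh \cite{ko2} for $k=3$ and by Kim \cite{kkm} for $k=4$, and for all $k\ge2$ it is the main theorem of \cite{ko3}. For $m=1$, there are $207$ ternary forms \cite{ko2} and $34$ diagonal quaternary forms \cite{kkm}. The proof in \cite{ko3} for $k\ge3$ estimates successive minima. It gives $df\le 2^k(mp)^{2k}$ for an auxiliary prime $p$ that is large in terms of $k$ and $m$, and it puts no restriction on the rank.

In this article we remove the assumption on the rank: {\it for each $m$, the strongly $s$-regular forms with $m_s(f)=m$, of all ranks together, lie in finitely many isometry classes}. More precisely, we prove in Theorem \ref{main} that for $k\ge3$,
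$$
k<35\rad(m)\qquad\text{and}\qquad df\le c\,(35/k)^{k-1}m^{2k-2}.
$$
Here $\rad(m)$ is the product of the primes dividing $m$, and $c$ is an effective absolute constant. The exponent $2k-2$ is optimal in every rank in which a strongly $s$-regular form exists. For $m=1$, the case of the classifications above, we find the optimal bound for the rank: {\it the largest rank of a strongly $s$-regular form representing $1$ is $16$} (Theorem \ref{sixteen}). We have not been able to decide whether the rank is bounded independently of $m$; Remark \ref{limit} shows where our method stops.

The proofs begin with the fact that strong $s$-regularity forces $r(n^2,f)=r(n^2,\gen(f))$ for all $n$. The genus averages at squares are therefore even integers, and all our bounds are deduced from this integrality and Siegel's formula.

From now on we work with lattices. A $\z$-lattice $L$, with quadratic map $Q(x)=B(x,x)$, is positive definite with norm ideal $\z$. The Gram matrix of $2B$ is $M_L$, and $dL=\det M_L$. Unless stated otherwise, $L$ has rank $k\ge3$ and represents a nonzero square. We put $V=L\otimes\q$ and $\ell=\lfloor k/2\rfloor$. Let $D$ be the discriminant of the field $\q(\sqrt{(-1)^\ell dL})$ if $k$ is even, and of $\q(\sqrt{(-1)^\ell 2dL})$ if $k$ is odd. We write
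$$
\chi=\Big(\frac D\cdot\Big),\qquad \e_p=(-1)^k\chi(p),\qquad C_k=\frac{(2\pi)^{k/2}}{2\,\Gamma(k/2)}.
$$
The lattice with quadratic form $xy$ is $\h$, and $\h^n$ is the orthogonal sum of $n$ copies of it. A superscript $(\xi)$ means that the quadratic map is multiplied by $\xi$. Our general references are \cite{ki} and \cite{om}.

\section{Representations of squares by the genus}

In this section we restate strong $s$-regularity in terms of local densities, and compute a linear combination of these densities that depends only on $V_p$.

Fix a prime $p$. Let $p^{v_1},\dots,p^{v_k}$, with $v_1\le\dots\le v_k$, be the elementary divisors of $M_L$ over $\z_p$. Then $v_1=0$ if $p$ is odd, and $v_1\le1$ if $p=2$. Put
$$
v=\ord_p(dL)=\sum_jv_j,\qquad s_i=\sum_j\max(i-v_j,0)\ \ge\ ik-v .
$$
Let $\psi$ be the standard additive character of $\q_p$, and let $G(\xi)$ be the mean value of $\psi(\xi Q(x))$ over $x\in L_p$. The local density $\alpha_p(n)$ is the limit of $p^{-i(k-1)}|\{x\in L/p^iL: Q(x)\equiv n \bmod p^i\}|$, and
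\begin{equation}\label{fourier}
\alpha_p(n)=\int_{\q_p}G(\xi)\psi(-n\xi)\,d\xi=\sum_{i\ge0}A_i(n),
\end{equation}
where $A_i(n)=\sum_{u\in(\z/p^i\z)^\times}G(u/p^i)\psi(-un/p^i)$. We use the following standard properties of Gauss sums, in which $u$ is a unit. For the third, see \cite{we}.
\begin{itemize}
\item[(G1)] $|G(u/p^i)|$ is $0$ or $p^{-s_i/2}$.
\item[(G2)] If $p$ is odd, then $G(u/p^i)=(\frac up)^{s_i}G(1/p^i)$. If $p=2$, then $G(u/2^i)$ depends only on $i$ and $u \bmod 8$.
\item[(G3)] If $|\xi|_p$ is at least the level of $L_p$, then $G(\xi)=p^{v/2}|\xi|_p^{-k/2}\omega(V_p^{(\xi)})$, where the root of unity $\omega$ is the Weil index. Replacing $V_p$ by another space of the same dimension and discriminant multiplies $\omega(V_p^{(\xi)})$ by a sign independent of $\xi$. If $k$ is even, then $\omega(V_p^{(\xi)})=(\xi,D)_p\,\omega(V_p)$.
\end{itemize}
If $p$ is odd, or if $p=2$ and $G(1/2)\ne0$, then every solution of $Q(x)\equiv1 \pmod p$ is nonsingular, and counting these solutions gives
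\begin{equation}\label{unit}
\alpha_p(1)=1\pm p^{-h},\qquad h=\big\lfloor\tfrac12|\{j:v_j=0\}|\big\rfloor .
\end{equation}
For $p\nmid dL$ this equals $1-\e_pp^{-\ell}$.

Define $\sigma_p(j)=p^{j(k-2)-v/2}\alpha_p(p^{2j})$ for $j\ge0$. Siegel's formula then reads
\begin{equation}\label{siegel}
\tfrac12\,r(n^2,\gen(L))=C_k\prod_p\sigma_p(\ord_p(n)).
\end{equation}

\begin{lem}\label{equal}
The following are equivalent.
\begin{itemize}
\item[(i)] $L$ is strongly $s$-regular.
\item[(ii)] For each $n$, we have $r(n^2q^2,L)=r(n^2,L)h_q(1)$ for all large primes $q$.
\item[(iii)] $r(n^2,L)=r(n^2,\gen(L))$ for all $n$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by \eqref{siegel}. Assume (ii). The numbers $b(n)=r(n,L)-r(n,\gen(L))$ are the coefficients of a cusp form of weight $k/2$. Fix $n$. By (ii) and \eqref{siegel},
\begin{equation}\label{limitb}
b(n^2q^2)=b(n^2)h_q(1)=(b(n^2)+o(1))\,q^{k-2}\qquad(q\to\infty).
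\end{equation}
The left side is $O(q^{k/2})$ by Hecke's bound, and is $O(q^{1+\varepsilon})$ for $k=4$ by the Ramanujan bound in weight $2$. Hence $b(n^2)=0$ if $k\ge4$.

Let $k=3$. By \cite{sp}, we have $b=b_1+b_2$, where $b_2(n^2q^2)=O(q^{1/2+\varepsilon})$, and $b_1$ is the coefficient function of a finite linear combination of series $\sum_j\varphi(j)j\exp(2\pi i tj^2z)$ with odd Dirichlet characters $\varphi$. So for a suitable modulus $N$, we have $b_1(n^2q^2)=\pm q\,b_1(n^2)$ whenever $q\equiv\pm1\pmod N$. Using both signs in \eqref{limitb} gives $b(n^2)=b_1(n^2)=-b_1(n^2)$, so again $b(n^2)=0$.
\end{proof}

In particular, the almost strongly $s$-regular lattices of \cite{ko3} are strongly $s$-regular in every rank $k\ge3$. For binary lattices this is proved in \cite{ko3}.

Let $I_p$ be the additive group generated by the numbers $\sigma_p(j)$, $j\ge0$.

\begin{cor}\label{integral}
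Let $L$ be strongly $s$-regular.
\begin{itemize}
\item[(i)] $\ord_p(m_s(L))$ is the least $j$ such that $\sigma_p(j)\neq0$.
\item[(ii)] If $\gamma_p\in I_p$ for all $p$ and $\gamma_p=\sigma_p(0)$ for almost all $p$, then $C_k\prod_p\gamma_p\in\z$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{equal}, the right side of \eqref{siegel} is the integer $r(n^2,L)/2$. It vanishes exactly when one of its factors does, which gives (i). The number in (ii) is a $\z$-linear combination of these integers.
\end{proof}

\begin{lem}\label{tau}
The number $\tau_p=\sigma_p(j+1)-p^{k-2}\sigma_p(j)\in I_p$ is independent of $j$ once $p^{2j+1}$ is at least the level of $L_p$. With $D_p=p^{\ord_p(D)}$, we have
$$
|\tau_p|=\kappa\cdot
\begin{cases}
p^{-\ell}(p^\ell-\e_p)(p^{\ell-1}+\e_p)&\text{if $p\nmid D$},\\
D_p^{1/2-\ell}(p^{2\ell-2}-1)&\text{if $p\mid D$ and $k$ is even},\\
D_p^{\ell-1/2}(1-p^{-2\ell})&\text{if $p\mid D$ and $k$ is odd},
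\end{cases}
$$
where $\kappa=2^{1/2-2\ell}$ if $p=2$ and $k$ is odd, and $\kappa=1$ otherwise.
\end{lem}

\begin{proof}
The function $\psi(-p^{2j+2}\xi)-\psi(-p^{2j}\xi)$ vanishes for $|\xi|_p\le p^{2j}$. Hence \eqref{fourier}, (G3) and a change of variable give
\begin{equation}\label{tauint}
\tau_p=\int_{\q_p}|\xi|_p^{-k/2}\,\omega(V_p^{(\xi)})\big(\psi(-\xi)-\psi(-p^{-2}\xi)\big)\,d\xi,
\end{equation}
which does not involve $j$.

Let $k$ be even. If $p\nmid D$, only the sets $|\xi|_p=p^{-1},1,p$ contribute, and
$$
\tau_p/\omega(V_p)=\chi(p)p^{\ell-1}+(1-p^{-1})-\chi(p)p^{-\ell}.
$$
If $p\mid D$, only $|\xi|_p=D_p$ and $D_p/p^2$ contribute, and $\tau_p/\omega(V_p)$ is $D_p^{-\ell}(1-p^{2\ell-2})$ times a Gauss sum of absolute value $D_p^{1/2}$. Both agree with the statement.

Let $k$ be odd. By \eqref{tauint} and (G3), we may compute $|\tau_p|$ after replacing $L_p$ by $\h^\ell\perp\langle a\rangle$, where $a\in D(\q_p^\times)^2$ and $v=\ord_p(2a)$, with $\ord_p(a)\in\{0,1\}$. Put $y=p^{-\ell}$, and let $\nu_i(n)$ be the number of solutions of $ax^2\equiv n\pmod{p^i}$. The Gauss sum of $\h^\ell$ at $u/p^i$ is $y^i$, so $\alpha_p(n)=(1-y)\sum_{i\ge0}\nu_i(n)y^i$. Since $\nu_{i+2}(p^2n)=p\nu_i(n)$, we obtain
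$$
\alpha_p(p^2n)=(1-y)(1+\nu_1(0)y)+p^{2-k}\alpha_p(n).
$$
It follows that $\tau_p=p^{k-2-v/2}(\alpha_p(p^2)-\alpha_p(1))$. The stated values result from substituting
$$
\alpha_p(1)=
\begin{cases}
1-y&\text{if $p\mid a$},\\
1+\chi(p)y&\text{if $p\nmid 2a$},\\
1-y^2&\text{if $p=2$ and $a\equiv3 \pmod 4$},\\
1+y^2+2\chi(2)y^3&\text{if $p=2$ and $a\equiv1\pmod 4$},
\end{cases}
$$
with $\nu_1(0)=p$ in the first case and $\nu_1(0)=1$ in the others.
\end{proof}

\section{Strongly $s$-regular $\z$-lattices of arbitrary rank}

In this section we bound the rank and the discriminant in terms of $m_s(L)$. Stirling's formula gives
\begin{equation}\label{stirling}
C_k\le\tfrac12\sqrt{\mathrm e}\,(4\pi\mathrm e/k)^{(k-1)/2}<0.83\,(35/k)^{(k-1)/2}.
\end{equation}
We also note that
\begin{equation}\label{sigma0}
\sigma_p(0)\le1+p^{-\ell}\qquad\text{if $k\ge17$}.
\end{equation}
Indeed, this follows from \eqref{unit} if $v=0$, and if $v\ge1$, then (G1) gives $\sigma_p(0)\le p^{-1/2}+\sum_{i\ge1}p^{i(1-k/2)}<1$.

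\begin{lem}\label{rank}
If $L$ is strongly $s$-regular, then $k<35\rad(m_s(L))$.
\end{lem}

\begin{proof}
Put $t=\rad(m_s(L))$, and suppose that $k\ge35t$. By Lemma \ref{tau},
$$
0<|\tau_p|\le p^{k/2-1}(1+p^{1-\ell}).
$$
In Corollary \ref{integral}, take $\gamma_p=|\tau_p|$ for $p\mid t$, and $\gamma_p=\sigma_p(0)>0$ for $p\nmid t$. By \eqref{stirling} and \eqref{sigma0}, the resulting positive integer is at most
$$
C_k\,t^{k/2-1}\zeta(\ell-1)<0.83\,\zeta(16)<1,
$$
which is absurd.
\end{proof}

\begin{lem}\label{series}
There is an effective absolute constant $K$ such that every strongly $s$-regular $L$ with $m_s(L)=m$ satisfies
$$
\prod_p\alpha_p(m^2)\le K\,(dL)^{1/(2k-2)}.
$$
\end{lem}

\begin{proof}
Put $\theta_p=p^{-v/(2k-2)}\alpha_p(m^2)$. We have to bound $\prod_p\theta_p$.

Let $p=2$, and let $\bar v\le v/(k-1)$ be the mean of $v_2,\dots,v_k$. By convexity, $s_i\ge i-1+2\max(i-\bar v,0)$. Hence $|A_i(m^2)|\le2^{(1+\bar v-|i-\bar v|)/2}$, and $\theta_2\le10$.

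Let $p$ be odd, so that $L_p\simeq\langle u_1,p^{v_2}u_2,\dots,p^{v_k}u_k\rangle$ with units $u_j$. By Corollary \ref{integral}, $\mu=\ord_p(m)$ is the least integer such that $L_p$ represents $p^{2\mu}$. If $\mu\ge1$ and $v_2\ge2$, the first coordinate of every representation of $p^{2\mu}$ is divisible by $p$. Lowering $\mu$ by $1$ and each of $v_2,\dots,v_k$ by $2$ then divides the density by $p$, and it preserves both $\theta_p$ and the minimality of $\mu$. A unimodular binary lattice represents $1$, so after repeating this step we are in one of four cases.
\begin{itemize}
\item[(a)] $\mu=0$ and $v=0$. Then $\theta_p=1-\e_pp^{-\ell}$.
\item[(b)] $\mu=0$, $v\ge1$, and $h\ge2$ in \eqref{unit}. Then $\theta_p\le1+p^{-2}$.
\item[(c)] $\mu=0$, $v\ge1$ and $h\le1$. Then $v\ge\max(1,k-3)\ge(k-1)/3$, so $\theta_p\le2p^{-1/6}$.
\item[(d)] $\mu\ge1$ and $v_2=1$. For $1\le i\le v_3$, the number $s_i=2i-1$ is odd. By (G2), $A_i(m^2)$ then vanishes unless $i=2\mu+1$, in which case its absolute value is $1$. For $i>v_3$, we have $|A_i(m^2)|\le p^{(1+v_3-i)/2}$. So the density is less than $5$, and $\theta_p\le5p^{-1/2}$ because $v\ge k-1$.
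\end{itemize}
Let $S$ be the set of primes in cases (c) and (d). Since $\prod_{p\in S}5p^{-1/6}$ is bounded absolutely, the lemma follows for $k\ge4$. If $k=3$, then (b) does not occur, $D<0$, and every odd prime factor of $D$ lies in $S$. The primes in case (a) contribute at most $2^{|S|+1}L(1,\chi)$, and $L(1,\chi)\ll\log|D|\ll\prod_{p\in S}p^{1/12}$. Thus $\prod_p\theta_p\ll\prod_{p\in S}10p^{-1/12}\ll1$.
\end{proof}

\begin{thm}\label{main}
There is an effective absolute constant $c$ such that every strongly $s$-regular $\z$-lattice $L$ of rank $k\ge3$ with $m_s(L)=m$ satisfies
$$
k<35\rad(m)\qquad\text{and}\qquad dL\le c\,(35/k)^{k-1}m^{2k-2}.
$$
For each $m$, the strongly $s$-regular $\z$-lattices of all ranks with $m_s(L)=m$ lie in finitely many isometry classes.
\end{thm}

\begin{proof}
The first bound is Lemma \ref{rank}. By \eqref{siegel} and Lemmas \ref{equal} and \ref{series},
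$$
1\le\tfrac12\,r(m^2,L)\le KC_k\,m^{k-2}(dL)^{-(k-2)/(2k-2)}.
$$
Hence $dL\le(KC_k)^{2+2/(k-2)}m^{2k-2}$. As $C_k$ is bounded, the second bound follows from \eqref{stirling}. Lattices of bounded rank and discriminant lie in finitely many classes. This proves the last assertion for $k\ge3$. The binary case is \cite[Theorem 3.8]{ko3}, and the only lattice of rank one is $\langle1\rangle$.
\end{proof}

\begin{rmk}
The exponent $2k-2$ cannot be lowered in any rank in which a strongly $s$-regular lattice $L$ exists. To see this, we reverse a Watson transformation, as is done for binary lattices in \cite{ko3}. Take a prime $q\nmid2dL$ and $z\in L$ such that $Q(z)$ is a quadratic nonresidue modulo $q$, and put $L'=\z z+q^jL$. Over $\z_q$, a vector of $L'$ is $az+q^jz'$ with $z'\in L_q$ orthogonal to $z$, and its norm is a nonsquare unless $q^j\mid a$. Hence $r(n^2,L')=r(n^2/q^{2j},L)$. By Lemma \ref{equal}(ii), $L'$ is strongly $s$-regular, and
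$$
m_s(L')=q^jm_s(L),\qquad dL'=q^{j(2k-2)}dL .
$$
\end{rmk}

\section{Strongly $s$-regular $\z$-lattices representing one}

In this section we find the largest possible rank when $m_s(L)=1$. Until the end of the proof of Theorem \ref{sixteen}, we suppose that $L$ is strongly $s$-regular of rank $k\ge17$ and represents $1$.

All $\sigma_p(0)$ are now positive. By Corollary \ref{integral} and \eqref{sigma0},
\begin{equation}\label{low}
C_k\gamma\ge\zeta(8)^{-1}>0.99\qquad\text{for every positive $\gamma\in I_p$}.
\end{equation}
Since $C_{k+2}=4\pi C_k/k$, it is easy to check that $C_k$ decreases for $k\ge17$, with the following upper bounds.
$$
\begin{array}{c|cccccccccc}
k&17&18&19&20&21&22&24&25&30&34\\\hline
C_k<&217&190&161&133&107&84&48&35&6&0.9
\end{array}
$$
Taking $\gamma=\sigma_2(0)$ in \eqref{low} shows that $k\le33$. Also, every positive element of $I_p$ exceeds $1/220$. We use this to reduce the local factors to a short list.

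\begin{lem}\label{list}
Put $y=p^{-\ell}$. The group $I_p$ contains a number $\gamma_p$ of the following form.
\begin{itemize}
\item[(i)] If $p\nmid D$, then $\gamma_p=1-\e_py$ or $p^{-1}+\e_py$. For $p=2$, this case occurs only when $k$ is even.
\item[(ii)] If $p\mid D$ is odd, then $\gamma_p=p^{-1/2}(1\pm py)$ for even $k$, and $\gamma_p=p^{-1/2}(1\pm y)$ for odd $k$. For $k=19,20$, we also allow the exceptional value $\gamma_3=728\cdot3^{-19/2}$.
\item[(iii)] If $p=2$ divides $D$, then $\gamma_2=\frac12-2y^2$ for even $k$, and $\gamma_2=\frac12(1\pm y)$ or $2^{-1/2}(1-y^2)$ for odd $k$. We also allow the exceptional values $63\cdot2^{-10}$ for $k=19$ and $255\cdot2^{-13}$ for $k=25$.
\end{itemize}
\end{lem}

\begin{proof}
First let $p=2$. If $D_2=4$, take $\gamma_2=|\tau_2|$. If $k$ is even and $D_2=8$, or if $k$ is odd and $D_2=1$, then $0<|\tau_2|<2^{-\ell}<1/220$, which is impossible. In the remaining cases, $v$ is even.

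For these cases and for all odd $p$, Lemma \ref{tau} gives $|\tau_p|=p^{-x}U_1U_2$, where
$$
\begin{array}{llll}
U_1=p^\ell-\e_p,&U_2=p^{\ell-1}+\e_p,&x=\ell&\text{if $p\nmid D$},\\
U_1=p^n-1,&U_2=p^n+1,&x=n+\frac12\ \ (x=n+1\text{ for }p=2)&\text{if $p\mid D$},
\end{array}
$$
and $n=\lfloor(k-1)/2\rfloor$. Write $\sigma_p(0)=p^{-x'}W$ with $W$ an integer prime to $p$, and put $w=(W,U_1U_2)$. Since $x-x'\in\z$,
\begin{equation}\label{gcd}
p^{-x}w\in I_p\qquad\text{and}\qquad p^{-x'}w\in I_p .
\end{equation}
We shall use the fact that $(p^a\pm1,p^b\pm1)$ is $1$, $2$ or $p^{(a,b)}\pm1$.

{\it Step 1. Either \eqref{unit} holds, or $p=2$ and $\alpha_2(1)=1$.}
We may assume that $p=2$ and $G(1/2)=0$. Then $v\ge2$, so $s_2\le2k-2$. By (G2), $\alpha_2(1)=1+A_2+A_3$, where $A_i=A_i(1)\in\z[\frac12]$. From $1/220<\sigma_2(0)\le2^{-v/2}+2^{-15}$ we get $v\le14$. Thus $s_3-s_2\ge k-4$, and $|A_3|\le2^{2-s_3/2}<2^{-s_2/2}$. The number $A_2$ is the trace of an element of $\z[\sqrt{-1},\frac12]$ of norm $0$ or $2^{-s_2}$. Hence $A_2=0$, or $A_2=\pm2^{-i}$ with $s_2-2\le2i\le s_2-1$. In the latter case $k-1-v/2\le i\le k-2$.

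Suppose that $A_3\ne0$. Its denominator is at least $1/|A_3|$, and exceeds that of $1+A_2$. Therefore the integer $x'$ is at least $3k/2-2$. Since $w<1.01\cdot2^{k-1}$, we get $2^{-x'}w<1.01/256<1/220$, a contradiction.

Suppose that $A_3=0$ and $A_2\ne0$. Then $W=2^i\pm1$ and $x'\ge k-1$. We claim that $w\le2^\ell+1$, which gives the same contradiction. For odd $k$ this follows from $(i,2\ell)\le\ell$. For even $k$ it is clear if $i\le\ell$. If $\ell<i<2\ell-2$, then $(i,\ell)+(i,\ell-1)\le\lfloor5\ell/6\rfloor\le\ell-2$, so $w\le\frac94\cdot2^{\ell-2}$. If $i=2\ell-2$, then $w\le5$ or $w=U_2$, according to the sign in $W$. This completes Step 1.

So $W=p^h\pm1$ with $0\le h\le\ell$, where we take $h=1$ if $W=1$. If $w$ divides some $U_j$, then $\gamma_p=p^{-x}U_j$ lies in $I_p$ and is on the list. Assume from now on that $w$ divides neither $U_1$ nor $U_2$. Then $h\ge1$.

{\it Step 2. If $p\mid D$, then $p^{-x}w$ is one of the exceptional values.}
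Put $g=(h,2n)<2n$. If $g\mid n$, then $w$ divides $U_1$ or $U_2$. So $2n/g$ is odd, and this forces $w=p^g-1$. As $8\le n\le16$, either $g=2$ or $(n,g)$ is one of
$$
(9,6),\quad(10,4),\quad(12,8),\quad(14,4),\quad(15,6),\quad(15,10).
$$
By \eqref{low} and \eqref{gcd}, we need $C_k(p^g-1)p^{-x}>0.99$. This leaves only $(n,g)=(9,6)$ with $p\le3$, and $(n,g)=(12,8)$ with $p=2$. These give the exceptional values.

{\it Step 3. The case $p\nmid D$ does not occur.}
If $h\ge\ell-1$, then $W=p^\ell+\e_p$ or $p^{\ell-1}-\e_p$, and $w\le2(p-1)$. If $h=\ell-2$ or $\ell-3$, then $(h,\ell)+(h,\ell-1)\le\ell-4$. If $h\le\ell-4$, then $w\le p^{\ell-4}+1$. In all cases, $w\le(1+p^{-1})^2p^{\ell-4}$. By \eqref{low}, either $p=3$ and $8\le\ell\le12$, or $p=2$, $k$ is even and $9\le\ell\le14$. Factoring the numbers $p^h\pm1$ in these ranges, we find the largest $w$ that divides neither $U_1$ nor $U_2$:
$$
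\begin{array}{c|ccccccc}
\ell&8&9&10&11&12&13&14\\\hline
p=2&&\text{none}&\text{none}&9&27&27&9\\
p=3&4&56&56&32&164&&
\end{array}
$$
In each case $C_kp^{-\ell}w<0.6$, contrary to \eqref{low}.
\end{proof}

\begin{thm}\label{sixteen}
The largest rank of a strongly $s$-regular $\z$-lattice that represents $1$ is $16$.
\end{thm}

\begin{proof}
Scale $E_8\perp E_8$ so that its roots have $Q(x)=1$. The modular forms of weight $8$ and level $1$ form a space of dimension one, so all lattices in its genus have the same theta series. Hence it is strongly $s$-regular by Lemma \ref{equal}.

It remains to derive a contradiction for $17\le k\le33$. Choose $\gamma_p$ as in Lemma \ref{list}, with $\gamma_p=\sigma_p(0)$ for $p\nmid2dL$. For odd $p$, write $\gamma_p=p^{-f_p/2}\beta_p$ with $f_p\in\{0,1,2\}$ and $\beta_p=1\pm p^{-\ell}$ or $1\pm p^{1-\ell}$. If $\gamma_3$ is exceptional, put $f_3=0$ and $\beta_3=\gamma_3$ instead. By Corollary \ref{integral},
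$$
N=\Big(C_k\prod_p\gamma_p\Big)^2\prod_{p>2}p^{f_p}=Z\prod_{p>2}\beta_p^2,\qquad\text{where } Z=(C_k\gamma_2)^2,
$$
is a positive integer, and it has the following properties.
\begin{itemize}
\item[(N1)] $\ord_2(N)$ is even.
\item[(N2)] If $\beta_p=1\pm p^{1-\ell}$, then $p\mid N$, and $p^2\mid N$ if $k$ is odd.
\end{itemize}
Estimating the factors with $p\ge5$ gives
\begin{equation}\label{near}
|N-Z\beta_3^2|\le2.3\cdot5^{1-\ell}Z\beta_3^2 .
\end{equation}
The values of $Z$ are listed in Table \ref{Z}, except that the exceptional values of $\gamma_2$ give $Z\approx97.3224$ for $k=19$ and $Z\approx1.1649$ for $k=25$.

\begin{table}[ht]
\caption{The values of $Z=(C_k\gamma_2)^2$ to four decimal places. The columns are labelled by $\gamma_2$, with $y=2^{-\ell}$.}\label{Z}
\begin{tabular}{c|rrrrr}
$k$&$1+y$&$1-y$&$\frac12+y$&$\frac12-y$&$\frac12-2y^2$\\[2pt]\hline
18&35960.9702&35681.1194&9025.3264&8885.4010&8954.9538\\
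20&17492.7918&17424.5939&4381.7352&4347.6362&4364.6357\\
22&6899.1416&6885.6799&1726.4694&1719.7385&1723.0990\\
24&2249.8701&2247.6740&562.7421&561.6441&562.1927\\
26&616.6641&616.3631&154.2037&154.0531&154.1284\\
28&144.0352&144.0001&36.0132&35.9956&36.0044\\
30&29.0099&29.0063&7.2529&7.2511&7.2520\\
32&5.0899&5.0896&1.2725&1.2724&1.2724
\end{tabular}

\medskip
\begin{tabular}{c|rrr}
$k$&$\frac12(1+y)$&$\frac12(1-y)$&$2^{-1/2}(1-y^2)$\\[2pt]\hline
17&11855.9387&11672.1284&23526.9901\\
19&6453.0692&6402.8509&12855.7730\\
21&2817.2920&2806.3084&5623.5843\\
23&1007.8344&1005.8679&2013.7009\\
25&300.7054&300.4119&601.1172\\
27&75.9583&75.9212&151.8794\\
29&16.4518&16.4478&32.8996\\
31&3.0890&3.0886&6.1775\\
33&0.5076&0.5075&1.0151
\end{tabular}
\end{table}

Multiplying each $Z$ by the possible values of $\beta_3^2$, we find all integers $N$ that satisfy \eqref{near}. There are none if $\gamma_2$ or $\gamma_3$ is exceptional. For $\beta_3=1\pm3^{1-\ell}$ they are
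$$
\begin{array}{l}
k=17:\ 11683,\ 11845,\ 11867,\ 23505,\ 23506,\ 23548,\ 23549;\\
k=18:\ 35692,\ 35950,\ 35972;\qquad k=19:\ 6455;\qquad k=20:\ 17491.
\end{array}
$$
All of these violate (N2) at $p=3$. For $\beta_3=1\pm3^{-\ell}$ they are
$$
\begin{array}{l}
k=17:\ 11676,\ 11852,\ 23520,\ 23534;\qquad k=18:\ 8954;\\
k=20:\ 17424;\qquad k=28:\ 144.
\end{array}
$$
The numbers $23520$, $23534$ and $8954$ violate (N1). If $N=11676$ or $11852$, then $\beta_5=1\pm5^{-8}$ by (N2), and the right side of \eqref{near} can be replaced by $0.1$. This is impossible, since $Z\beta_3^2\approx11675.69$ or $11852.32$, respectively.

Thus $(k,N)=(20,132^2)$ or $(28,12^2)$, and $\gamma_2=1-2^{-\ell}$. In particular $D$ is odd. Since $N$ is a square, every $f_p$ is even, and so $D=1$. Therefore $\beta_p=1-p^{-\ell}$ or $1+p^{1-\ell}$ for all odd $p$. Now $C_{20}=132\,\zeta(10)$ and $C_{28}=12\,\zeta(14)$, so that $\gamma_2\prod_{p>2}\beta_p=\zeta(\ell)^{-1}$. This forces $\gamma_p=1-p^{-\ell}$ for all $p$.

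Let $p\mid dL$, and use the notation of the proof of Lemma \ref{list}. The conclusion just reached holds for every choice of the $\gamma_p$, so $w\nmid U_2$. By Step 3, $w$ divides $U_1=p^\ell-1$. Since $1\le h<\ell$, we get $w\le p^{\ell/2}+1$, and \eqref{low} then requires $k=20$ and $p=2$. There is no even unimodular lattice of rank $20$ or $28$. It follows that $k=20$, that $dL=2^v$ with $v>0$, and that $V_2$ is not hyperbolic. Corollary \ref{integral} now says that
\begin{equation}\label{31}
\frac{132\,\gamma}{1-2^{-10}}=\frac{2^{12}\gamma}{31}\in\z\qquad\text{for all }\gamma\in I_2 .
\end{equation}
Taking $\gamma=\sigma_2(0)$, we find that $\alpha_2(1)=1-2^{-5}$ and $v\le14$. Hence $L_2\simeq\h^5\perp M^{(2)}$ for a $\z_2$-lattice $M$ of rank $10$ with $Q(M)\subseteq\z_2$. The discriminant of $M$ agrees with that of $\h^5$ up to squares. As $V_2$ is not hyperbolic, $\ord_2(dM)=v-10$ is $2$ or $4$.

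Let $G_M$ be the Gauss sum of $M$, and put
$$
T_j=\sum_{u\in(\z/2^j\z)^\times}2^{5j}G_M(u/2^j)\,\psi(-2u/2^j)\qquad(j\ge1).
$$
Since $G(u/2^{j+1})=2^{-5j-5}G_M(u/2^j)$, equation \eqref{fourier} gives
$$
\alpha_2(4)=1+2^{-5}+\sum_{j\ge1}2^{-10j-4}T_j .
$$
The rank of $M$ is even, so its level divides $dM$, and hence divides $16$. For $j\ge4$, (G3) shows that $G_M(u/2^j)$ is independent of $u$, so $T_j=0$. By (G1), the numbers $2^{5j}G_M(u/2^j)$ are integers of the $2^j$-th cyclotomic field of absolute value at most $4$. Thus $T_2$ and $T_3$ are traces of such integers. They are even, with $|T_2|\le8$ and $|T_3|\le16$. Moreover $T_1\in\{0,\pm2,\pm4\}$, because $dM$ is even. Since $2^5\equiv1\pmod{31}$, we have
$$
\alpha_2(4)\equiv2(1+T_1+T_2+T_3)\pmod{31}
$$
in $\z[\frac12]$. The sum in parentheses is odd and has absolute value at most $29$, so it is not divisible by $31$. This contradicts \eqref{31} for $\gamma=\sigma_2(1)$.
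\end{proof}

\begin{rmk}\label{limit}
The integrality of the genus averages cannot by itself bound the rank independently of $m_s(L)$. Let $k\equiv5\pmod8$ and let $q$ be an odd prime. Let $V$ be the orthogonal sum of $\langle1\rangle$, the norm form of the quaternion algebra ramified at $q$ and $\infty$, and $(k-5)/8$ copies of $E_8\otimes\q$. There is a lattice $L$ on $V$ with
$$
L_p\simeq\h^\ell\perp\langle1\rangle\quad(p\ne q),\qquad L_q\simeq\langle\Delta\rangle\perp(\h^{\ell-1}\perp\langle-1,\Delta\rangle)^{(q)},
$$
where $\Delta$ is a nonsquare unit. Here $D=1$, $\sigma_q(0)=0$, and $L_q$ has level $q$. By Lemma \ref{tau}, $I_q$ is generated by $(1+q^{-\ell})(q^{\ell-1}-1)$, and $I_p$ by $1+p^{-\ell}$ for every other odd $p$, while $I_2$ is cyclic and independent of $q$. So every $\frac12r(n^2,\gen(L))$ is an integral multiple of $(q^{\ell-1}-1)R$, where the rational number $R$ depends only on $k$. If $q\equiv1$ modulo the denominator of $R$, then all $r(n^2,\gen(L))$ are even integers. We do not know whether such genera of large rank contain strongly $s$-regular lattices.
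\end{rmk}

\begin{thebibliography}{99}

\bibitem{cl} S. Cooper and H.-Y. Lam, {\em On the diophantine equation $n^2=x^2+by^2+cz^2$}, J. Number Theory \textbf{133}(2013), 719--737.

\bibitem{kkm} K. Kim, {\em The number of representations of squares by integral quaternary quadratic forms}, arXiv:1903.02248.

\bibitem{ko1} K. Kim and B.-K. Oh, {\em The number of representations of squares by integral ternary quadratic forms}, J. Number Theory \textbf{180}(2017), 629--642.

\bibitem{ko2} K. Kim and B.-K. Oh, {\em The number of representations of squares by integral ternary quadratic forms (II)}, J. Number Theory \textbf{173}(2017), 210--229.

\bibitem{ko3} K. Kim and B.-K. Oh, {\em Quadratic forms with a strong regularity property on the representations of squares}, arXiv:1909.01833.

\bibitem{ki} Y. Kitaoka, {\em Arithmetic of quadratic forms}, Cambridge University Press, 1993.

\bibitem{ol} C. D. Olds, {\em On the representations, $N_3(n^2)$}, Bull. Amer. Math. Soc. \textbf{47}(1941), 499--503.

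\bibitem{om} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer Verlag, New York, 1963.

\bibitem{sp} R. Schulze-Pillot, {\em Thetareihen positiv definiter quadratischer Formen}, Invent. Math. \textbf{75}(1984), 283--299.

\bibitem{we} A. Weil, {\em Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111}(1964), 143--211.

\end{thebibliography}
\end{document}
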